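\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\tu}{\widetilde{\mathcal{U}}}
\newcommand{\tm}{\widetilde{\mathcal{M}}}
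\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{I}}
\newcommand{\w}{{}^{w}}

\title{The extended Springer resolution in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham, Precup and Russell showed that, over the complex numbers, the extended Springer resolution produces one Lusztig sheaf for each character of the center. We construct an extended Springer resolution for every connected reductive group in every characteristic. In bad characteristic it is a wildly ramified cover of the Springer resolution. Our main result shows that it is nevertheless rationally smooth, and that the pushforward of its constant sheaf is the sum of all Lusztig sheaves induced from principal unipotent classes, including those which the center does not detect. We prove this for $\ell$-adic and for modular coefficients, and we compute the endomorphism algebra of the pushforward. We also show that the result is optimal. It yields the entire generalized Springer correspondence in several new cases, among them $E_7$ in characteristic $2$ and $E_6$ in characteristic $3$.
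\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\geq 0$. Let $Z$ be its center and $\cu$ its variety of unipotent elements. Springer \cite{Sp76} attached to each irreducible representation of the Weyl group a local system on a unipotent class. Borho and MacPherson \cite{BM81} recovered this correspondence from a single complex, the pushforward of the constant sheaf along the Springer resolution $\mu:\tu\to\cu$. Lusztig \cite{Lu84} accounted for the remaining equivariant local systems, in every characteristic. His generalized Springer correspondence uses one perverse sheaf $\A_{\mathbf c}$, called a Lusztig sheaf, for each cuspidal datum $\mathbf c$.

Graham, Precup and Russell \cite[Theorem 5.3]{GPR1} showed that for $G=SL_n(\C)$ the Lusztig sheaves also come from a single constant sheaf. Their sum is the pushforward of the constant sheaf along the extended Springer resolution
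\[
\psi:\tm\longrightarrow\tu\xrightarrow{\;\mu\;}\cu ,
\]
where $\tm$ is a finite cover which Graham \cite{Gr} built from a toric variety. Russell \cite{Ru} had earlier found the summands, without their multiplicities. The strongest result of this kind known to us is \cite[Theorem 1.1]{GPR2}. It treats all simply connected semisimple groups over $\C$, and gives one Lusztig sheaf for each character of $Z$.

As observed in \cite[\S 2.6]{GPR1}, the toric method can be used when $p$ does not divide $|Z|$. However, it only detects characters of $Z$, and in bad characteristic these are too few. For example, a simple group of type $E_7$ in characteristic $2$ has four Lusztig sheaves, while its center has only one element.

In this paper we define $\tm$ for all $G$ and $p$. Let $\nu$ be a principal (that is, regular) unipotent element, and let $A$ be the component group of its centralizer $G^\nu$. We take $\tm$ to be the normalization of $\tu$ in the covering $G/(G^\nu)^\circ$ of the principal class. This is Graham's variety in the setting of \cite{GPR1,GPR2}. Call a cuspidal datum \emph{principal} if its unipotent class is the principal class of its Levi subgroup. Our main result, Theorem~\ref{thm.main}, shows that $\tm$ is rationally smooth, that the principal cuspidal data $\mathbf c_\chi$ are indexed by the characters $\chi$ of $A$, and that
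\begin{equation}\label{e.intro}
\psi_*\Ql[\dim\cu]\;\cong\;\bigoplus_{\chi\in\widehat A}\A_{\mathbf c_\chi}.
\end{equation}
There is no hypothesis on $G$ or $p$. The same statements hold with coefficients in $\Fl$, where $\ell\neq p$, once ``cuspidal'' is read as ``supercuspidal''. If $\ell$ divides $|A|$, one must first divide $\tm$ by the Sylow $\ell$-subgroup of $A$. Theorem~\ref{thm.end} identifies the endomorphism algebra of the pushforward with the product of the group algebras of the relative Weyl groups. Thus the multiplicities are obtained from the geometry, also in the modular case.

One would like every Lusztig sheaf to appear in \eqref{e.intro}. Theorem~\ref{thm.optimal} shows that no other irreducible $G$-variety does better: if the pushforward of its constant sheaf along a proper equivariant map is a sum of Lusztig sheaves, then it is a summand of \eqref{e.intro}. This settles the range of validity of the theorem of \cite{GPR1}. For $G$ almost simple and simply connected, the sum of \emph{all} Lusztig sheaves is such a pushforward exactly in the following cases:
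\begin{equation}\label{e.list}
\begin{array}{ll}
\text{any } p: & A_n;\\
p\neq 2: & B_2,\ B_3,\ D_4,\ D_6;\\
p=2: & B_n,\ C_n\ (2\leq n\leq 5),\quad D_n\ (4\leq n\leq 15),\quad E_7;\\
p=3: & E_6.
\end{array}
\end{equation}

The proof of \eqref{e.intro} has two steps, as in \cite{GPR1}. The first is to push forward to $\tu$. In bad characteristic the cover is wildly ramified, and the toric description of its singularities is lost. We replace it by a uniform argument, which shows that each equivariant local system on the principal class extends cleanly to $\tu$ from an explicit open set. The second step passes through a partial resolution of $\cu$, and here we follow \cite[\S\S 4--5]{GPR1}.

Some related results should be distinguished from ours. Principal cuspidal data in good characteristic were studied by Bonnaf\'e \cite{Bo}. Cleanness of cuspidal $\Ql$-local systems on $\cu$ is known in all characteristics, by a case analysis completed in \cite{Os,Lu12}; see \cite{AHJR4} for modular results over $\C$. For the principal class we need the stronger property of cleanness on $\tu$, and we do not use those results. Relative Weyl groups and their actions are due to Lusztig \cite{Lu84} for $\Ql$, and to Achar, Henderson, Juteau and Riche \cite{AHJR1,AHJR3} for modular coefficients when $p$ is good.

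The paper is organized as follows. Section~\ref{sec.prelim} contains the definitions. Section~\ref{sec.push} computes the pushforward to $\tu$, and Section~\ref{sec.main} proves the main theorem and gives examples. Section~\ref{sec.weyl} treats the relative Weyl groups. Section~\ref{sec.optimal} proves optimality.

\section{Preliminaries}\label{sec.prelim}

\subsection{Equivariant local systems}
Varieties are reduced and separated, and subgroups and stabilizers carry their reduced structure. For an algebraic group $K$ we write $K^\circ$ for the identity component, $\pi_0(K)=K/K^\circ$, and $K^y$ for the stabilizer of a point $y$.

Fix a prime $\ell\neq p$. Sheaves have coefficients in $\Lambda=\Ql$ or $\Fl$. If $k=\C$, one may instead use the classical topology and any algebraically closed field $\Lambda$. We put $\widehat\Gamma=\Hom(\Gamma,\Lambda^\times)$ for a finite abelian group $\Gamma$. Functors are derived, and Tate twists are ignored. A finite bijective morphism is a universal homeomorphism, so it identifies the sheaves on its source and target.

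An irreducible variety $Y$ is \textbf{rationally smooth} over $\Lambda$ if $IC(Y,\Lambda)=\Lambda[\dim Y]$. A local system $\ce$ on a smooth dense open subset $j:Y'\to Y$ is \textbf{clean} in $Y$ if $j_!\ce\to j_*\ce$ is an isomorphism. In that case $IC(Y,\ce)=j_!\ce[\dim Y]$.

If a connected group $K$ acts transitively on $Y$, then $K/K^y\to Y$ is finite and bijective. Hence equivariant local systems on $Y$ correspond to representations of $\pi_0(K^y)$, and forgetting the equivariant structure is fully faithful. Pullback along an equivariant map of orbits is restriction of representations.

\begin{Lem}\label{lem.pi0}
Let $Y\to Y'$ be an equivariant map of $K$-orbits with connected fibers, taking $y$ to $y'$. Then $\pi_0(K^y)\to\pi_0(K^{y'})$ is surjective, and its kernel is the image of $K^y\cap (K^{y'})^\circ$.
\end{Lem}

\begin{proof}
Since $K^{y'}/K^y$ is connected, $K^{y'}=(K^{y'})^\circ K^y$. Both assertions follow.
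\end{proof}

\subsection{The principal unipotent class}\label{sec.principal}
Fix a Borel subgroup $B=TU$, with Weyl group $W$ and simple roots $\Delta$. Let $N=\dim U$, so that $\dim\cu=2N$. For each positive root $\beta$ fix an isomorphism $u_\beta:\Ga\to U_\beta$ onto the root subgroup. For $\alpha\in\Delta$, the $\alpha$-coordinate $x_\alpha:U\to\Ga$ is a homomorphism, and $x_\alpha(bvb^{-1})=\alpha(b)x_\alpha(v)$ for $b\in B$. Put
\[
U_{reg}=\{v\in U\mid x_\alpha(v)\neq 0\text{ for all }\alpha\in\Delta\}.
\]
By Steinberg \cite[\S 3]{St}, there is an open dense class $\co^{pr}\subset\cu$, each of its elements lies in a unique Borel subgroup, and $\co^{pr}\cap U=U_{reg}$ is a single $B$-orbit. Fix $\nu\in U_{reg}$. Then $G^\nu=B^\nu=Z\times U^\nu$, and we set
\[
A=\pi_0(G^\nu)=\pi_0(Z)\times\pi_0(U^\nu).
\]
The second factor is the product of the corresponding groups for the almost simple factors of $G$. These were computed by Springer and Lou \cite{Sp66,Lou}; see also \cite{LS}.

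\begin{Thm}[Springer, Lou]\label{thm.SL}
If $G$ is almost simple, then $\pi_0(U^\nu)$ is cyclic, generated by the image of $\nu$. It is trivial if $p$ is zero or good. It has order $4$ if $p=2$ and $G$ has type $F_4$, $E_7$ or $E_8$. It has order $p$ in all other cases.
\end{Thm}

In particular $A$ is abelian. For $\chi\in\widehat A$ we write $\cl_\chi$ for the corresponding local system of rank one on $\co^{pr}$, and for its restriction to $U_{reg}$.

For $J\subset\Delta$ let $P_J=L_JU_{P_J}$ be the standard parabolic subgroup and $q_J:P_J\to L_J$ the projection. Put $U_J=U\cap L_J$, $\nu_J=q_J(\nu)$ and $A_J=\pi_0(L_J^{\nu_J})$. The map $q_J:U_{reg}\to U_{J,reg}$ is a map of $B$-orbits with connected fibers. By Lemma~\ref{lem.pi0} it induces a surjection $A\to A_J$. These surjections are compatible with inclusions of subsets of $\Delta$. If $\chi$ factors through $A_J$ and $L=L_J$, we write $\cl^L_\chi$ for the resulting local system on $\co_L^{pr}$ or on $U_{J,reg}$. Then $\cl_\chi=q_J^*\cl_\chi^L$ on $U_{reg}$.

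\subsection{The extended Springer resolution}
The Springer resolution is the proper map $\mu:\tu=G\times^BU\to\cu$ given by $[g,v]\mapsto gvg^{-1}$. Let $H$ be a subgroup of $A$, and let $B^\nu_H$ be its preimage in $B^\nu$. The orbit map $B/B_H^\nu\to U_{reg}$ is finite. Define
\[
\eta_H:\widetilde U_H\to U
\]
to be the normalization of $U$ in the function field of $B/B^\nu_H$. This is a finite $B$-equivariant map, and $\eta_H^{-1}(U_{reg})=B/B_H^\nu$. It induces the first map in the composition
\[
\psi_H:\ \tm_H:=G\times^B\widetilde U_H\xrightarrow{\;\widetilde\eta_H\;}\tu\xrightarrow{\;\mu\;}\cu .
\]
When $H=1$ we omit the subscript and call $\psi:\tm\to\cu$ the \textbf{extended Springer resolution}. Right translation on $B/(B^\nu)^\circ$ gives an action of $A$ on $\tm$, and $\tm_H=\tm/H$.

\begin{Rem}
Suppose that $k=\C$ and $G$ is simply connected and semisimple, so that $A=Z$. Identify $\cu$ with the nilpotent cone by the exponential map. Graham's variety is $G\times^B\widetilde{\mathfrak u}$, where $\widetilde{\mathfrak u}$ is finite over $\mathfrak u$ and is the product of a normal toric variety with an affine space \cite[\S\S 2.4, 3.3]{GPR1}. The part of $\widetilde{\mathfrak u}$ over the principal elements is one $B$-orbit, with stabilizer $U^\nu=(B^\nu)^\circ$. Hence $\widetilde{\mathfrak u}=\widetilde U$, and the two definitions of $\tm$ agree.
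\end{Rem}

\subsection{Lusztig sheaves}\label{sec.lusztig}
Let $P=P_J$ and $L=L_J$. The partial resolution of \cite{BM83} is the proper map
\[
\mu_P:\tu^P=G\times^P(\cu_LU_P)\to\cu .
\]
Given an $L$-equivariant perverse sheaf $\cf$ on $\cu_L$, let $\widetilde\cf$ be the $G$-equivariant complex on $\tu^P$ whose restriction to $\cu_LU_P$ is $q_J^*\cf$. Put $\Ind_L^G\cf=\mu_{P*}\widetilde\cf[2\dim U_P]$. This complex is perverse, by the dimension estimates of \cite[Proposition 1.2]{Lu84}.

Following \cite{AHJR1}, a simple equivariant perverse sheaf on $\cu$ is \textbf{supercuspidal} if it is not a composition factor of any $\Ind_L^G\cf$ with $L\neq G$. A \textbf{supercuspidal datum} is a triple $\mathbf c=(L,\co_L,\ce)$ consisting of a standard Levi subgroup, a unipotent class of $L$, and an irreducible equivariant local system on that class, such that $IC(\overline\co_L,\ce)$ is supercuspidal for $L$. It is \textbf{principal} if $\co_L=\co_L^{pr}$. Its \textbf{Lusztig sheaf} and its \textbf{relative Weyl group} are
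\[
\A_{\mathbf c}=\Ind_L^G IC(\overline\co_L,\ce),\qquad W(L)=N_G(L)/L .
\]

For $\Lambda=\Ql$ these are Lusztig's cuspidal data. In that case each $\A_{\mathbf c}$ is semisimple, and each simple equivariant perverse sheaf on $\cu$ occurs in $\A_{\mathbf c}$ for exactly one $\mathbf c$ \cite[Theorems 6.5 and 9.2]{Lu84}. We use this theorem only in Section~\ref{sec.optimal}.

\section{Pushing forward the constant sheaf to $\tu$}\label{sec.push}

In this section we determine how $\cl_\chi$ behaves along the boundary of $U_{reg}$. Let $j:U_{reg}\to U$ be the inclusion.

\subsection{A vanishing result}
We start from a familiar principle, which is usually applied to a central element of $G$.

\begin{Lem}\label{lem.vanish}
Let a connected group $S$ act on a variety $Y$. Let $j':Y'\to Y$ be a stable open subset and $\ce$ an $S$-equivariant local system on $Y'$. Suppose that some $z\in S$ acts trivially on $Y$, and acts on $\ce$ by a scalar different from $1$. Then the stalk of $j'_*\ce$ at every $S$-fixed point is zero.
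\end{Lem}

\begin{proof}
Each sheaf $R^aj'_*\ce$ is $S$-equivariant by smooth base change, and $z$ acts on it by the given scalar. The action of $S$ on the stalk at a fixed point factors through $\pi_0(S)=1$. So that stalk is zero.
\end{proof}

We will apply the lemma to an action on a quotient of $U$ which is not the conjugation action, but commutes with it.

\begin{Prop}\label{prop.vanish}
Let $\alpha\in\Delta$, and suppose that $\chi\in\widehat A$ does not factor through $A_{\Delta\setminus\{\alpha\}}$. Then the stalk of $j_*\cl_\chi$ is zero at every $v\in U$ with $x_\alpha(v)=0$.
\end{Prop}

\begin{proof}
\emph{Step 1: passing to a quotient of $U$.}
List the positive roots in which $\alpha$ has nonzero coefficient as $\beta_1=\alpha,\beta_2,\dots,\beta_m$, in order of nondecreasing height. For $0\leq i\leq m$ let $R_i=U_{\beta_{i+1}}\cdots U_{\beta_m}$. By the commutator relations, each $R_i$ is a closed connected normal subgroup of $B$, and $[U,R_{i-1}]\subset R_i$. Put $Q_i=U/R_i$. Then $Q_m=U$ and $Q_0=U_{\Delta\setminus\{\alpha\}}$, and the kernel of $Q_i\to Q_{i-1}$ is a central subgroup, identified with $U_{\beta_i}$.

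Let $\nu_i$ and $Q_{i,reg}$ be the images of $\nu$ and $U_{reg}$ in $Q_i$, and let $B_i\subset B$ be the stabilizer of $\nu_i$. For $i\geq1$ all the functions $x_\gamma$, $\gamma\in\Delta$, factor through $Q_i$, and $Q_{i,reg}$ is the set where none of them vanishes. The maps $Q_{i,reg}\to Q_{i-1,reg}$ have connected fibers, so Lemma~\ref{lem.pi0} gives surjections
\[
A=\pi_0(B_m)\to\pi_0(B_{m-1})\to\dots\to\pi_0(B_0)=A_{\Delta\setminus\{\alpha\}}.
\]
Fix the least $i$ such that $\chi$ factors through $\pi_0(B_i)$. By hypothesis $i\geq 1$. Put $S=B_{i-1}^\circ$. By minimality of $i$ and Lemma~\ref{lem.pi0}, there is an element
\[
z\in B_i\cap S\quad\text{with}\quad\chi(z)\neq1 .
\]
Let $\ce$ be the local system on $Q_{i,reg}$ given by $\chi$. The map $U\to Q_i$ is smooth, the preimage of $Q_{i,reg}$ is $U_{reg}$, and $\ce$ pulls back to $\cl_\chi$. By smooth base change it suffices to show that the direct image of $\ce$ in $Q_i$ vanishes where $x_\alpha=0$.

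\emph{Step 2: an auxiliary action.}
We construct an action $\tau$ of a group $C=\Gm$ or $\Ga$ on $Q_i$ with the following properties:
\begin{enumerate}
\item[(a)] it commutes with the conjugation action of $B$;
\item[(b)] $c\mapsto\tau_c(\nu_i)$ is an isomorphism from $C$ onto the fiber of $Q_{i,reg}\to Q_{i-1,reg}$ through $\nu_i$;
\item[(c)] it fixes every point with $x_\alpha=0$.
\end{enumerate}
If $i=1$, the projection to $Q_0$ and the function $x_\alpha$ give a $B$-equivariant isomorphism $Q_1\cong Q_0\times\Ga$. We let $C=\Gm$ scale the second factor.

If $i\geq2$, write $\beta=\beta_i=\sum_{\gamma\in\Delta}n_\gamma\gamma$ and put $x^\beta=\prod_\gamma x_\gamma^{n_\gamma}$. We take $C=\Ga$ and
\[
\tau_c(v)=v\cdot u_\beta\bigl(c\,x^\beta(v)\bigr).
\]
Since $\beta$ is not simple, $\tau_c$ preserves each $x_\gamma$, so this formula defines an action. The subgroup $U_\beta$ is central in $Q_i$, so for $b\in B$ we have $bu_\beta(t)b^{-1}=u_\beta(\beta(b)t)$ in $Q_i$. We also have $x^\beta(bvb^{-1})=\beta(b)x^\beta(v)$. This proves (a). Property (b) holds because $x^\beta(\nu_i)\neq0$, and (c) holds because $n_\alpha>0$.

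\emph{Step 3: lifting the action to $\ce$.}
By (b) there is a morphism $\phi:B_{i-1}\to C$ such that $s\nu_is^{-1}=\tau_{\phi(s)}(\nu_i)$. By (a) and the commutativity of $C$, it is a homomorphism. Its kernel is $B_i$. Hence $B_i$ and $B_i^\circ$ are normal in $B_{i-1}$. Let $B_{i-1}$ act on $Q_i$ and on $B/B_i^\circ$ by
\[
s*v=\tau_{\phi(s)}^{-1}(v),\qquad s*(bB_i^\circ)=bs^{-1}B_i^\circ .
\]
By (a), the orbit map $\varpi:B/B_i^\circ\to Q_{i,reg}$ is equivariant for these actions. The subgroup $B_i$ acts trivially on $Q_i$, and it acts on $B/B_i^\circ$ through the covering group $\pi_0(B_i)$. The local system $\ce$ is the eigensubsheaf of $\varpi_*\Lambda$ on which $\pi_0(B_i)$ acts by $\chi^{\pm1}$, where the sign depends only on conventions.

The connected group $S$ acts trivially by conjugation on the finite group $B_i/B_i^\circ$. So the actions of $S$ and $\pi_0(B_i)$ on $B/B_i^\circ$ commute, and $\ce$ is equivariant for the $*$-action of $S$. The element $z$ acts trivially on $Q_i$, and acts on $\ce$ by $\chi(z)^{\pm1}\neq1$. Lemma~\ref{lem.vanish} and (c) complete the proof.
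\end{proof}

\subsection{The subvarieties $U_\chi$ and $\tu_\chi$}

\begin{Thm}\label{thm.clean}
Let $\chi\in\widehat A$. There is a unique minimal subset $J=J_\chi$ of $\Delta$ such that $\chi$ factors through $A_J$. The local system $\cl_\chi$ extends to a local system, again denoted $\cl_\chi$, on
\[
U_\chi=\{v\in U\mid x_\alpha(v)\neq0\text{ for all }\alpha\in J_\chi\},
\]
and this extension is clean in $U$. If $j_\chi:U_\chi\to U$ is the inclusion, then
\begin{equation}\label{e.clean}
IC(U,\cl_\chi)[-N]=j_{\chi!}\cl_\chi=R^0j_*(\cl_\chi|_{U_{reg}}).
\end{equation}
\end{Thm}

\begin{proof}
Choose any minimal $J$, put $L=L_J$, and define $U_\chi$ using $J$. Proposition~\ref{prop.vanish} applies to the group $L$ and to every $\alpha\in J$. So $\cl_\chi^L$ is clean in $U_J$. The map $q_J:U\to U_J$ is smooth and $U_\chi=q_J^{-1}(U_{J,reg})$. Hence $q_J^*\cl^L_\chi$ is an extension of $\cl_\chi$ to $U_\chi$ which is clean in $U$. This gives the first equality in \eqref{e.clean}. The second follows because a local system on the normal variety $U_\chi$ is the underived direct image of its restriction to any dense open subset. Finally, \eqref{e.clean} shows that $\chi$ determines $U_\chi$, and therefore $J$.
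\end{proof}

We write $L_\chi=L_{J_\chi}$ and $\tu_\chi=G\times^BU_\chi$. We keep the notation $\cl_\chi$ for the induced local system on $\tu_\chi$, and $j_\chi$ for the inclusion $\tu_\chi\to\tu$. The bundle $\tu\to G/B$ is locally trivial, so $\cl_\chi$ is clean in $\tu$.

\begin{Prop}\label{prop.push}
Suppose that $[A:H]$ is invertible in $\Lambda$. Then $\tm_H$ is rationally smooth over $\Lambda$, and
\[
\widetilde\eta_{H*}\Lambda\cong\bigoplus_{\chi\in\widehat{A/H}}j_{\chi!}\cl_\chi .
\]
\end{Prop}

\begin{proof}
It suffices to prove the corresponding $B$-equivariant statements for $\eta_H:\widetilde U_H\to U$. Over $U_{reg}$, the sheaf $\eta_{H*}\Lambda$ corresponds to the representation $\Lambda[A/H]$, so it equals $\bigoplus_\chi\cl_\chi$. Since $\widetilde U_H$ is normal, its constant sheaf is the underived direct image of the constant sheaf on $B/B_H^\nu$. Therefore $\eta_{H*}\Lambda=\bigoplus_\chi R^0j_*\cl_\chi$, and \eqref{e.clean} gives the formula.

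Direct image under a finite map commutes with intermediate extension. So
\[
\eta_{H*}IC(\widetilde U_H,\Lambda)=\bigoplus_\chi IC(U,\cl_\chi),
\]
which lies in degree $-N$ by \eqref{e.clean}. The functor $\eta_{H*}$ is exact on sheaves and kills no nonzero sheaf. Hence $IC(\widetilde U_H,\Lambda)$ also lies in degree $-N$. Its cohomology sheaf in that degree is the underived direct image of the constant sheaf on $B/B^\nu_H$, which is $\Lambda$.
\end{proof}

\begin{Cor}\label{cor.fiber}
For $v\in U$ let $I=\{\alpha\in\Delta\mid x_\alpha(v)\neq0\}$. Then $\eta^{-1}(v)$ has $|A_I|$ points. In particular $\psi_H^{-1}(1)\cong G/B$ for every $H$.
\end{Cor}

\begin{proof}
Take $\Lambda=\Ql$ and compare stalks. We have $v\in U_\chi$ exactly when $\chi$ factors through $A_I$. The last assertion holds because $A_\emptyset=1$.
\end{proof}

\section{Principal cuspidal data and Lusztig sheaves}\label{sec.main}

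\begin{Lem}\label{lem.restrict}
Let $L=L_J$, and let $\cf$ be an equivariant perverse sheaf on $\cu_L$ whose restriction to $\co_L^{pr}$ corresponds to the $A_J$-module $M$. Then the restriction of $\Ind_L^G\cf$ to $\co^{pr}$ corresponds to the pullback of $M$ to $A$.
\end{Lem}

\begin{proof}
A conjugate of $P=P_J$ which contains $\nu$ contains a Borel subgroup through $\nu$. So it contains $B$ and equals $P$. Thus $\mu_P^{-1}(\nu)$ is the single point $[1,\nu]$. The stalk of $\widetilde\cf$ at that point is the stalk of $\cf$ at $\nu_J$, and $G^\nu$ acts on it through $q_J$.
\end{proof}

\begin{Prop}\label{prop.data}
The assignment $\chi\mapsto\mathbf c_\chi=(L_\chi,\co^{pr}_{L_\chi},\cl_\chi^{L_\chi})$ is a bijection from $\widehat A$ onto the set of principal supercuspidal data. Moreover, $\cl_\chi^{L_\chi}$ is clean in $\cu_{L_\chi}$.
\end{Prop}

\begin{proof}
The composition factors with full support of a perverse sheaf on $\cu$ are read off from its restriction to $\co^{pr}$. By Lemma~\ref{lem.restrict}, $IC(\cu,\cl_\chi)$ is therefore a composition factor of a sheaf induced from $L_J$ if and only if $\chi$ factors through $A_J$. So it is supercuspidal if and only if $J_\chi=\Delta$.

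Apply this to each standard Levi subgroup. A principal supercuspidal datum is then a subset $J$ together with a character of $A_J$ which factors through no $A_I$ with $I\subsetneq J$. Such pairs are in bijection with $\widehat A$, by the surjectivity of $A\to A_J$ and the uniqueness in Theorem~\ref{thm.clean}.

For the last assertion we may assume that $L_\chi=G$. Then $\tu_\chi=\mu^{-1}(\co^{pr})$, and $\mu$ is finite and bijective over $\co^{pr}$. Applying $\mu_!=\mu_*$ to the isomorphism $j_{\chi!}\cl_\chi\to j_{\chi*}\cl_\chi$ shows that $\cl_\chi$ is clean in $\cu$.
\end{proof}

Write $\A_\chi=\A_{\mathbf c_\chi}$. We can now prove the main theorem.

\begin{Thm}\label{thm.main}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic, and let $H$ be a subgroup of $A$. If $[A:H]$ is invertible in $\Lambda$, then $\tm_H$ is rationally smooth over $\Lambda$ and
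\[
\psi_{H*}\Lambda[2N]\cong\bigoplus_{\chi\in\widehat{A/H}}\A_\chi .
\]
If $[A:H]$ is not invertible in $\Lambda$, then $\psi_{H*}\Lambda[2N]$ is not a direct sum of Lusztig sheaves.

In particular, take $H=1$ if $\Lambda=\Ql$, and take $H$ to be the Sylow $\ell$-subgroup of $A$ if $\Lambda=\Fl$. Then $\psi_{H*}\Lambda[2N]$ is the direct sum of the Lusztig sheaves of all principal supercuspidal data, each occurring once.
\end{Thm}

\begin{proof}
Suppose that $[A:H]$ is invertible. By Proposition~\ref{prop.push} it is enough to show that
\begin{equation}\label{e.Achi}
\mu_*j_{\chi!}\cl_\chi[2N]\cong\A_\chi .
\end{equation}
Let $J=J_\chi$, $P=P_J$ and $L=L_J$. Let $j_P$ be the inclusion of $\tu^P_{reg}=G\times^P(\co_L^{pr}U_P)$ in $\tu^P$, and let $\widetilde\cl$ be the local system on $\tu^P_{reg}$ induced by $q_J^*\cl_\chi^L$. The cleanness in Proposition~\ref{prop.data} gives $\A_\chi=\mu_{P*}j_{P!}\widetilde\cl[2N]$.

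We have $\mu=\mu_P\circ\rho_P$, where $\rho_P:\tu\to\tu^P$ is the natural proper map. Since $U\cap\co_L^{pr}U_P=U_\chi$, the preimage of $\tu^P_{reg}$ is $\tu_\chi$. For $v\in\co_L^{pr}U_P$, the fiber of $\rho_P$ over $[1,v]$ is the set of Borel subgroups of $L$ containing $q_J(v)$, which is one point. So $\rho_P:\tu_\chi\to\tu^P_{reg}$ is finite and bijective. It pulls $\widetilde\cl$ back to $\cl_\chi$, by the construction in Theorem~\ref{thm.clean}. Hence $\rho_{P*}j_{\chi!}\cl_\chi=j_{P!}\widetilde\cl$, and \eqref{e.Achi} follows.

If $[A:H]$ is not invertible, then $\Lambda[A/H]$ is not semisimple, so neither is the restriction of $\psi_{H*}\Lambda$ to $\co^{pr}$. On the other hand, a Lusztig sheaf has rank at most one on $\co^{pr}$, by Lemma~\ref{lem.restrict}. This proves the second assertion. The last one follows from Proposition~\ref{prop.data}, because $\widehat{A/H}=\widehat A$ for the stated $H$.
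\end{proof}

The Levi subgroups $L_\chi$ are easy to determine. Write $\chi=\chi_s\chi_u$ according to the decomposition $A=\pi_0(Z)\times\pi_0(U^\nu)$. The maps $A\to A_J$ respect this decomposition, so $J_\chi=J_{\chi_s}\cup J_{\chi_u}$. The set $J_{\chi_s}$ is the least $J$ such that $\chi_s$ factors through $\pi_0(Z(L_J))$, as in \cite{Bo,GPR2}. If $G$ is almost simple, then $\pi_0(U^\nu)$ is cyclic, so $J_{\chi_u}$ is the least $J$ such that the order of $\chi_u$ divides $|\pi_0(U_J^{\nu_J})|$. Theorem~\ref{thm.SL} gives the following table, in which the order of $\chi_u$ is a power of $p$.
\[
\begin{array}{c|ccccccc}
\text{type of }G & B_n,C_n,F_4 & D_n,E_n & G_2 & F_4 & E_n & E_7,E_8 & E_8\\ \hline
\text{order of }\chi_u & 2 & 2 & 2,\,3 & 3,\,4 & 3 & 4 & 5\\
\text{type of }L_{\chi_u} & B_2 & D_4 & G_2 & F_4 & E_6 & E_7 & E_8
\end{array}
\]
By contrast, all the Levi subgroups which occur in \cite{GPR1,GPR2} have type $A$.

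\begin{example}
Let $G=Sp_4$ and $p=2$, with short simple root $a$ and long simple root $b$. The subgroups $U_{a+b}$ and $U_{2a+b}$ are central in $U$, and $[u_a(s),u_b(t)]=u_{a+b}(st)u_{2a+b}(s^2t)$. Write
\[
v=u_a(x_1)u_b(x_2)u_{a+b}(x_3)u_{2a+b}(x_4),\qquad h(v)=\frac{x_4+x_1x_3}{x_1^2x_2}.
\]
The function $h$ is invariant under conjugation by $T$ and by $U_b$. Conjugation by $u_a(s)$ adds $(s/x_1)^2+s/x_1$ to it. So the action of $B$ lifts to the Artin--Schreier covering $\xi^2+\xi=h$ of $U_{reg}$, and $\nu$ exchanges the two points above $\nu$. Put $\zeta=x_1x_2\xi$ and $x_4'=x_4+x_1x_3+x_1\zeta$. The equation becomes
\[
\zeta^2=x_2x_4' .
\]
This hypersurface, in the coordinates $x_1,x_2,x_3,x_4',\zeta$, is normal and finite over $U$. Up to a finite bijective map, $\widetilde U$ is therefore the product of a plane and a quadric cone. Theorem~\ref{thm.main} says that $\psi_*\Lambda[8]$ is the sum of the Springer sheaf and one clean supercuspidal sheaf.
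\end{example}

\section{The relative Weyl groups}\label{sec.weyl}

We now compute the endomorphisms of $\psi_{H*}\Lambda$. The method is the usual deformation of the Steinberg variety; compare \cite[\S 3.4]{CG} and \cite{Lu84}. Formula \eqref{e.Achi} allows us to work with Borel subgroups throughout. Identify $W(L_\chi)$ with
\[
W_\chi=\{w\in W\mid wJ_\chi=J_\chi\}.
\]
A left superscript $w$ denotes conjugation by a representative $\dot w\in N_G(T)$.

\begin{Lem}\label{lem.Vw}
Let $\chi,\chi'\in\widehat A$ and $w\in W$, and put $V_w=U_\chi\cap\w U_{\chi'}$. The following are equivalent:
\begin{enumerate}
\item $V_w$ is nonempty, and $\cl_\chi$ and $\w\cl_{\chi'}$ have isomorphic restrictions to $V_w$;
\item $\chi=\chi'$ and $w\in W_\chi$.
\end{enumerate}
Moreover, $W(L_\chi)$ fixes the isomorphism class of $\cl_\chi^{L_\chi}$.
\end{Lem}

\begin{proof}
Write $J,L$ and $J',L'$ for the subsets and Levi subgroups attached to $\chi$ and $\chi'$. Assume (1). Since $V_w$ is nonempty, $w^{-1}J$ and $wJ'$ consist of positive roots. Hence $U_J\subset U\cap\w U$, and $q_J:U\cap\w U\to U_J$ is smooth. As in the proof of Theorem~\ref{thm.clean}, the underived direct image of $\cl_\chi|_{V_w}$ in $U\cap\w U$ has nonzero stalks exactly on $U_\chi\cap\w U$. The corresponding set for $\w\cl_{\chi'}$ is $U\cap\w U_{\chi'}$. So these two sets are equal. The first contains $\prod_{\alpha\in J}u_\alpha(1)$, and this element lies in the second only if $wJ'\subset J$. By symmetry $wJ'=J$.

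Both (1) and (2) therefore imply $wJ'=J$, which we now assume. Then $V_w$ is the product of $U_{J,reg}$ with an affine space, and the two local systems are the pullbacks of $\cl_\chi^L$ and $\w\cl^{L'}_{\chi'}$. Choose $n\in(B\cap L)\dot w$ with $n\nu_{J'}n^{-1}=\nu_J$. By Theorem~\ref{thm.SL}, $A$ is generated by $Z$ and by the components of $\nu$ in the almost simple factors of $G$. Conjugation by $n$ fixes $Z$ and carries the components of $\nu_{J'}$ to those of $\nu_J$. So the isomorphism $A_{J'}\to A_J$ which it induces commutes with the surjections from $A$. It follows that $\w\cl_{\chi'}^{L'}\cong\cl^L_{\chi'}$, and this is isomorphic to $\cl_\chi^L$ exactly when $\chi'=\chi$. This proves all the assertions.
\end{proof}

\begin{Thm}\label{thm.end}
If $[A:H]$ is invertible in $\Lambda$, then
\[
\End(\psi_{H*}\Lambda)\cong\prod_{\chi\in\widehat{A/H}}\Lambda[W(L_\chi)].
\]
Consequently the indecomposable summands of $\psi_{H*}\Lambda[2N]$ are indexed by the pairs $(\chi,D)$, where $\chi\in\widehat{A/H}$ and $D$ is a simple $\Lambda[W(L_\chi)]$-module. The summand indexed by $(\chi,D)$ has multiplicity $\dim D$.
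\end{Thm}

\begin{proof}
We use the following fact. For a local system of rank one on a variety of dimension at most $2N$, the space $H_c^{4N}$ has a basis indexed by the $2N$-dimensional components on which the local system is generically constant. In particular, a decomposition into an open and a closed part gives a short exact sequence in degree $4N$.

\emph{Step 1: dimensions.}
By \eqref{e.Achi} and cleanness, the Verdier dual of $\A_\chi$ is $\A_{\chi^{-1}}$. So $\Hom(\A_{\chi'},\A_\chi)$ is dual to
\[
H^0_c(\cu,\A_{\chi^{-1}}\otimes\A_{\chi'})=H_c^{4N}\bigl(\tu_\chi\times_\cu\tu_{\chi'},\ \cl_\chi^{-1}\boxtimes\cl_{\chi'}\bigr).
\]
Partition the fiber product according to the relative position $w$ of the two Borel subgroups. The pieces are the varieties $G\times^{B\cap\w B}V_w$. Each is empty, or smooth and irreducible of dimension $2N$. Since $B\cap\w B$ is connected, the local system is constant on a piece exactly when it is constant on $V_w$. By Lemma~\ref{lem.Vw}, $\Hom(\A_{\chi'},\A_\chi)=0$ for $\chi\neq\chi'$, and $\dim\End(\A_\chi)=|W_\chi|$. It remains to embed $\Lambda[W_\chi]$ in $\End(\A_\chi)$.

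\emph{Step 2: a deformation.}
Let $J=J_\chi$, $P=P_J$, $L=L_J$ and $S=Z(L)^\circ$. Put
\[
X=G\times^B(SU_\chi),\qquad d=\dim X=2N+\dim S .
\]
Define $\pi:X\to G$ and $\sigma:X\to S$ by $\pi[g,sv]=gsvg^{-1}$ and $\sigma[g,sv]=s$. The $B$-equivariant map $sv\mapsto q_J(v)$ and the local system $\cl_\chi^L$ give a local system $\cl$ on $X$. By Theorem~\ref{thm.clean} it is clean in $G\times^B(SU)$, which is proper over $G$. Hence
\[
\ck:=\pi_!\cl=\pi_*\cl,\qquad\text{and}\qquad \ck|_\cu[2N]=\A_\chi\ \text{ by \eqref{e.Achi}.}
\]
The variety $Y=X\times_GX$ is partitioned into the pieces
\[
Y_w=G\times^{B\cap\w B}\bigl((S\cap\w S)V_w\bigr),\qquad V_w=U_\chi\cap\w U_\chi .
\]
Each nonempty $Y_w$ is smooth over $S\cap\w S$, with irreducible fibers of dimension $2N$.

Let $S_{reg}=\{s\in S\mid (G^s)^\circ=L\}$, $X_{reg}=\sigma^{-1}(S_{reg})$ and $\Omega=\pi(X_{reg})$. We use these geometric facts from \cite[\S 3.2 and Lemma 4.3]{Lu84}: the set $\Omega$ is smooth and open in $\overline{\pi(X)}$, its preimage is $X_{reg}$, and
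\[
G\times^P(S_{reg}\co_L^{pr}U_P)\cong G\times^L(S_{reg}\co^{pr}_L)\longrightarrow\Omega
\]
is a Galois covering with group $W(L)$. The variety $X_{reg}$ maps to this covering by a finite bijective map, as in the proof of Theorem~\ref{thm.main}.

The description of $Y_w$ shows that the part of $Y$ not lying over $\Omega$ has dimension less than $d$. So for each $i\geq0$ the set $\{g\notin\Omega\mid\dim\pi^{-1}(g)\geq i\}$ has dimension less than $d-2i$. Thus $\pi_!\cl[d]$ and its Verdier dual $\pi_!\cl^{-1}[d]$ both satisfy the strict support condition outside $\Omega$. Therefore $\ck[d]$ is the intermediate extension of its restriction to $\Omega$, and
\[
\ca:=\End(\ck)=\End(\ck|_\Omega).
\]
By Lemma~\ref{lem.Vw}, the covering group fixes the isomorphism class of $\cl|_{X_{reg}}$. So $\ca$ is a twisted group algebra of $W_\chi$, and each stalk of $\ck|_\Omega$ is a free $\ca$-module of rank one. The stalk $\ck_\nu$ is one-dimensional. Scaling each basis element of $\ca$ to act by $1$ on $\ck_\nu$ gives $\ca\cong\Lambda[W_\chi]$.

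\emph{Step 3: restriction to $\cu$ is injective on $\ca$.}
The algebra $\ca$ acts on the sheaf
\[
\ct=R^{4N}\sigma_!(\cl^{-1}\otimes\pi^*\ck)
\]
on $S$. By base change, $\ct$ is the top direct image with compact supports of $\cl^{-1}\boxtimes\cl$ along the map $Y\to S$ given by the first factor. So $\ct$ has a filtration whose quotients $\ct_w$ are the corresponding sheaves for the maps $Y_w\to S$. By Lemma~\ref{lem.Vw}, $\ct_w=0$ for $w\notin W_\chi$. For $w\in W_\chi$ the local system on $Y_w$ is constant, and the trace map gives $\ct_w\cong\Lambda_S$. Hence $\ct$ is a local system on the connected variety $S$, and its stalks are all isomorphic as $\ca$-modules.

On $X_{reg}$ the sheaf $\cl^{-1}\otimes\pi^*\ck$ is constant, and its stalks are free $\ca$-modules of rank one. The fibers of $\sigma$ are irreducible of dimension $2N$, so $\ct_s\cong\ca$ for $s\in S_{reg}$. Therefore $\ca$ acts faithfully on the stalk of $\ct$ at $1\in S$. That action factors through $\End(\ck|_\cu)=\End(\A_\chi)$, which proves injectivity.

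By Step 1, $\End(\A_\chi)\cong\Lambda[W_\chi]$. The assertion about summands follows from the Krull--Schmidt theorem.
\end{proof}

For $\Lambda=\Ql$ the indecomposable summands are simple, by the decomposition theorem. We thus recover Lusztig's bijection for the principal cuspidal data.

\begin{example}
Let $G$ be almost simple of type $E_7$, and let $p=2$. Then $A$ is cyclic of order $4$, and the groups $L_\chi$ are $T$, a Levi subgroup of type $D_4$, and $G$ twice. For every odd $\ell$,
\[
\End(\psi_*\Lambda)\cong\Lambda[W(E_7)]\times\Lambda[W(B_3)]\times\Lambda\times\Lambda .
\]
For $\Lambda=\Ql$ there are $60+10+1+1=72$ distinct simple summands. By Corollary~\ref{cor.list} below, these are all the simple equivariant perverse sheaves on $\cu$.
\end{example}

\section{Optimality of the main theorem}\label{sec.optimal}

In this section $\Lambda=\Ql$. For $x$ in a unipotent class $\co$, put $d_x=N-\frac12\dim\co$. Let $X$ be an irreducible $G$-variety and $f:X\to\cu$ a proper surjective equivariant map. We call $f$ \textbf{semismall} if $\dim f^{-1}(x)\leq d_x$ for all $x$. In that case $\dim X=2N$. The irreducible open set $f^{-1}(\co^{pr})$ is then a single orbit, so $f^{-1}(\nu)\cong A/H$ for a subgroup $H\subset A$.

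There are finitely many unipotent classes \cite{Lu76}, and each satisfies $\dim(\co\cap U)\leq\frac12\dim\co$ \cite[Proposition 1.2]{Lu84}. So for semismall $f$ we have
\begin{equation}\label{e.dimU}
\dim f^{-1}(U')\leq N\quad\text{for every conjugate $U'$ of $U$.}
\end{equation}
Put $F=f^{-1}(1)$. For a cocharacter $\lambda$ of $T$, let $N_\lambda$ be the number of positive roots orthogonal to $\lambda$. For a fixed point $z\in X^\lambda$, put
\[
X_z^+=\{x\in X\mid\lim_{t\to0}\lambda(t)x=z\}.
\]

\begin{Lem}\label{lem.attract}
Suppose that $X$ is normal and $f$ is semismall. Then $X_z^+$ is an affine variety of dimension at least $N-N_\lambda$, and $\dim F^\lambda\leq N_\lambda$.
\end{Lem}

\begin{proof}
By Sumihiro's theorem \cite{Su}, $z$ has a $T$-stable affine open neighborhood $V$. Say that $\varphi\in k[V]$ has weight $i$ if $\varphi(\lambda(t)x)=t^i\varphi(x)$. Let $V^+$ be the zero set of the functions of negative weight, and $V^-$ that of the functions of positive weight. These are the sets of points which have a limit in $V$ as $t\to0$ and as $t\to\infty$, respectively. The set $X_z^+$ is the fiber over $z$ of the limit map $V^+\to V^\lambda$. In particular it is affine.

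The image $f(V^-)$ lies in the parabolic subgroup $P'$ attached to $-\lambda$. Choose a Borel subgroup $B'=TU'$ of $P'$. Then $\cu\cap P'$ is the union of the $P'$-conjugates of $U'$, and $\dim P'/B'=N_\lambda$. So $\dim V^-\leq N+N_\lambda$ by \eqref{e.dimU}.

We now degenerate the graph of the action, as in \cite{Dr}. Let $\Gamma\subset\A^1\times V\times V$ be the closure of the set of points $(t,x,\lambda(t)x)$ with $t\neq0$. It is irreducible of dimension $2N+1$. Its fiber $\Gamma_0$ over $0$ contains $(z,z)$ and has pure dimension $2N$. Let $\varphi$ have weight $i$. At points $(t,x,x')$ of $\Gamma$ we have $\varphi(x')=t^i\varphi(x)$ if $i\geq0$, and $\varphi(x)=t^{-i}\varphi(x')$ if $i\leq0$. Hence $(x,x')\mapsto x'$ maps $\Gamma_0$ to $V^-$, and its fiber over $z$ lies in $X_z^+\times\{z\}$. It follows that
\[
\dim X_z^+\geq2N-\dim V^-\geq N-N_\lambda .
\]

This bound holds at every fixed point. So the preimage of $F^\lambda\cap V$ under $V^+\to V^\lambda$ has dimension at least $\dim(F^\lambda\cap V)+N-N_\lambda$. Its image under $f$ consists of elements which $\lambda$ contracts to $1$, so this image lies in a conjugate of $U$. Now \eqref{e.dimU} gives $\dim(F^\lambda\cap V)\leq N_\lambda$. Such sets $V$ cover $F^\lambda$.
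\end{proof}

\begin{Prop}\label{prop.dominate}
Suppose that $f$ is semismall and $f^{-1}(\nu)\cong A/H$. Then there is a surjective equivariant morphism $\theta:\tm_H\to X$ with $f\circ\theta=\psi_H$.
\end{Prop}

\begin{proof}
Normalization does not change the open orbit, so we may assume that $X$ is normal. Choose a $B$-fixed point $y$ in the complete variety $F$. Let $\lambda_0$ be a cocharacter which is positive on $\Delta$, and form $X_y^+$ with respect to $\lambda_0$. This affine variety is $B$-stable, and $f(X_y^+)\subset U$. Its coordinate ring is nonnegatively graded, with $k$ in degree $0$.

We claim that $X_y^+\cap F=\{y\}$. If not, then $T$ has a fixed point in $\operatorname{Proj}k[X_y^+\cap F]$. So some $x\in X_y^+\cap F$ has a one-dimensional $T$-orbit. Let $E$ be the closure of this orbit; it is a complete curve containing $y$. Let $S=(T^x)^\circ$, a subtorus of codimension one, and let $L=Z_G(S)$. Choose a cocharacter $\lambda$ of $S$ with centralizer $L$. Then $N_\lambda\leq1$ and $E\subset F^\lambda$. By Lemma~\ref{lem.attract}, $N_\lambda=1$ and $E$ is an irreducible component of $F^\lambda$. Hence the connected group $L$ preserves $E$.

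The stabilizer $L^x$ has codimension one in $L$ and contains $S=Z(L)^\circ$. Since $L$ has semisimple rank one, $L^x$ is a Borel subgroup of $L$. So the orbit $Lx$ is complete and equals $E$. It follows that $L^y=B\cap L$. By the Bruhat decomposition, $x=u\dot sy$, where $u\in U\cap L$ and $\dot s$ represents the nontrivial element of the Weyl group of $L$. But then $\lim_{t\to0}\lambda_0(t)x=\dot sy\neq y$. This contradiction proves the claim.

By the claim and the graded Nakayama lemma, $X_y^+\to U$ is finite. It is surjective, because $\dim X_y^+\geq N$ by Lemma~\ref{lem.attract}. Choose a point of $X_y^+$ over $\nu$. Its stabilizer is $B_H^\nu$, so we have an orbit map $B/B_H^\nu\to X_y^+$. Every regular function on $X_y^+$ pulls back to a function integral over $k[U]$. Hence the orbit map extends to a $B$-equivariant morphism $\widetilde U_H\to X_y^+$ over $U$. This induces $\theta:\tm_H\to X$. It is proper because $\psi_H$ is proper, and its image contains the open orbit. So it is surjective.
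\end{proof}

\begin{Thm}\label{thm.optimal}
Let $X$ be an irreducible $G$-variety, and let $f:X\to\cu$ be a proper equivariant map such that $f_*\Ql[2N]$ is a direct sum of Lusztig sheaves. Then there is a subgroup $H\subset A$ such that
\[
f_*\Ql[2N]\cong\bigoplus_{\chi\in\widehat{A/H}}\A_\chi .
\]
If $X$ is normal, there is moreover a finite bijective equivariant map $\tm_H\to X$ over $\cu$.
\end{Thm}

\begin{proof}
The complex $\cf=f_*\Ql[2N]$ is a semisimple equivariant perverse sheaf. It has nonzero cohomology in degree $-2N$, so its support is $\cu$ and $f$ is surjective. The support condition says that $H^i(f^{-1}(x))=0$ for $i>2d_x$, so $f$ is semismall. Let $H$ and $\theta$ be as in Proposition~\ref{prop.dominate}. By Theorem~\ref{thm.main}, the same remarks apply to $\psi_H$.

For $x\in\co$, the multiplicity of $IC(\overline\co,\ce)$ in $\cf$ equals the multiplicity of $\ce_x$ in the $\pi_0(G^x)$-module $H^{2d_x}(f^{-1}(x))$, and similarly for $\psi_H$. Each $d_x$-dimensional component of $f^{-1}(x)$ is the image of a $d_x$-dimensional component of $\psi_H^{-1}(x)$. So $\theta^*$ is injective on $H^{2d_x}$. Therefore $\cf$ is a summand of $\bigoplus_{\chi\in\widehat{A/H}}\A_\chi$.

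Conversely, let $\chi\in\widehat{A/H}$. Then $IC(\cu,\cl_\chi)$ occurs in $\cf$, and $\A_\chi$ is the only Lusztig sheaf containing it. So $\A_\chi$ occurs in $\cf$. This proves the formula.

In particular the Springer sheaf occurs in $\cf$, so $H^{2N}(F)\neq0$ and $\dim F=N$. By Corollary~\ref{cor.fiber}, the equivariant surjection $\psi_H^{-1}(1)\to F$ has finite fibers. The points of $\tm_H$ which are not isolated in their $\theta$-fiber form a closed $G$-stable set. The image of this set in $\cu$ is closed and $G$-stable and does not contain $1$, so it is empty. Hence $\theta$ is finite. It is bijective on the open orbits, so it induces a purely inseparable extension of function fields. If $X$ is normal, this implies that $\theta$ is bijective.
\end{proof}

\begin{Cor}\label{cor.list}
The following are equivalent:
\begin{enumerate}
\item there are an irreducible $G$-variety $X$ and a proper equivariant map $f:X\to\cu$ such that $f_*\Ql[2N]$ is the direct sum of all the Lusztig sheaves;
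\item $\psi_*\Ql[2N]$ is the direct sum of all the Lusztig sheaves;
\item the number of cuspidal data is $|A|$.
\end{enumerate}
If $G$ is almost simple and simply connected, these conditions hold exactly in the cases \eqref{e.list}.
\end{Cor}

\begin{proof}
The equivalence follows from Proposition~\ref{prop.data} and Theorems~\ref{thm.main} and~\ref{thm.optimal}. To obtain the list, we compare Theorem~\ref{thm.SL} with Lusztig's classification of cuspidal data \cite[\S\S 10--15]{Lu84}. In type $A$ all cuspidal data are principal. In what follows, $0$ counts both as a square and as a triangular number.

Suppose that $p\neq2$. The group $Sp_{2n}$, $n\geq2$, has one cuspidal datum for each triangular number $t\leq n$. Here $|A|=2$, so (3) holds only for $n=2$. The group $Spin_m$, $m\geq7$, has one cuspidal datum for each square $s\leq m$ with $s\equiv m\pmod 2$. For each triangular number $t\leq m$ with $t\equiv m\pmod4$, it has one more if $m$ is odd and two more if $m$ is even. Here $|A|$ is $2$ for odd $m$ and $4$ for even $m$. So (3) holds exactly for $m=7,8,12$.

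Suppose that $p=2$. Then $|A|=2$ in types $B_n$, $C_n$ ($n\geq2$) and $D_n$ ($n\geq4$). The cuspidal data are indexed by the integers $e\geq0$ with $e(e+1)\leq n$ in types $B_n$ and $C_n$, and by those with $4e^2\leq n$ in type $D_n$. So (3) holds exactly for $n\leq5$ and for $n\leq15$, respectively.

For the exceptional groups, the table lists the number of cuspidal data followed by $|A|$.
\[
\begin{array}{c|ccccc}
 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
p\text{ zero or good} & 2,\,1 & 2,\,1 & 5,\,3 & 3,\,2 & 2,\,1\\
p=2 & 3,\,2 & 7,\,4 & 8,\,6 & \mathbf{4,\,4} & 9,\,4\\
p=3 & 4,\,3 & 4,\,3 & \mathbf{3,\,3} & 7,\,6 & 6,\,3\\
p=5 & & & & & 6,\,5
\end{array}
\]
The two numbers agree only for $E_7$ with $p=2$ and for $E_6$ with $p=3$.
\end{proof}

\end{document}
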